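\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm}{Theorem}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\F}{\mathcal F}

\begin{document}

\title{Virtual braid groups, virtual twin groups and stable homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Virtual twin groups, virtual braid groups and welded braid groups encode doodles on surfaces, virtual links and welded links, respectively. We determine the stable homotopy types of their classifying spaces, and hence their integral homology, for every number of strands. In each family the suspension spectra assemble into a free $E_\infty$-ring spectrum. This gives analogues of the theorems of Barratt--Priddy--Quillen and Segal: the plus constructions of the infinite virtual braid group and the infinite virtual twin group are $Q_0S^0\times\prod_{k\ge1}QS^k$ and $Q_0S^0\times Q\RP^\infty$. Together with the welded case, this completes descriptions begun by Vershinin. We also obtain homological stability in the optimal range, and a stable splitting for virtual Artin groups.
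\end{abstract}

\maketitle

\section{Introduction}

A doodle is a system of closed curves without triple points. Khovanov \cite{Kh} showed that oriented doodles on the sphere are closures of elements of the \emph{twin groups}, which are planar counterparts of the braid groups $B_n$. On arbitrary closed oriented surfaces the same task falls to the \emph{virtual twin groups} $VT_n$ \cite{BSV,NS}. These are modelled on Kauffman's \emph{virtual braid groups} $VB_n$ \cite{Ka}, whose best known quotients are the \emph{welded braid groups} $WB_n$ \cite{FRR}. The symmetric group $S_n$ is a retract of all three. Bellingeri and Paris \cite{BP} for $VB_n$, and Naik, Nanda and Singh \cite{NNS} for $VT_n$, classified homomorphisms to and from symmetric groups and deduced the automorphism groups. Here we ask how far these groups are from $S_n$ in homology and in homotopy theory.

For the classical groups the corresponding questions have well-known answers. The homology of $S_n$ was studied by Nakaoka \cite{Na}, and that of $B_n$ by Arnold \cite{Ar}, Fuks \cite{Fu} and Cohen \cite{CLM}. Write $Q=\Omega^\infty\Sigma^\infty$, and use a subscript $0$ for the base component. The theorems of Barratt--Priddy--Quillen \cite{BaP} and Segal \cite{Se} say that
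$$BS_\infty^+\simeq Q_0S^0\qquad\text{and}\qquad BB_\infty^+\simeq\Omega^2_0S^2 .$$

Vershinin \cite{V1,V2} sought the welded and virtual analogues. He proved that $BWB_\infty^+$ and $BVB_\infty^+$ are infinite loop spaces, each a product of $Q_0S^0$, a circle and a third factor that he left undetermined. The homology of the pure subgroups was later computed by Bartholdi, Enriquez, Etingof and Rains \cite{BEER} in the virtual case, and by Jensen, McCammond and Meier \cite{JMM} in the welded case. Rational results for the full groups are due to Lee \cite{Le} and Wilson \cite{Wi}. In the welded case, homological stability is due to Hatcher and Wahl \cite{HW}, and an additive description of integral homology by forests is due to Griffin \cite{Gr}. To our knowledge, the integral homology of $VB_n$ and $VT_n$ has not been computed, and none of the three plus constructions has been identified. The present paper does both.

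Section \ref{prelim} fixes notation. In Section \ref{space} we recall a classifying space for the pure subgroup of a virtual Artin group. In Section \ref{artin} we split this space stably and equivariantly, using functions attached to the walls of Coxeter polytopes (Theorem \ref{VA}). Splitting a space by mapping it to spheres built from subsets of coordinates is an idea familiar from the work of Snaith \cite{Sn} and from polyhedral products \cite{BBCG}.

In Section \ref{families} we show that, for the three families above, the splittings can be made multiplicative (Theorem \ref{free}). A special case reads as follows (Corollaries \ref{homology} and \ref{stability}).

\begin{thm}
For all $n$ and $i$,
$$H_i(VB_n;\Z)\cong\bigoplus_{m_1+2m_2+\cdots=n}H_{i-n+\sum m_k}\Big(\prod_kS_{m_k};\ \bigotimes_k\sgn^{\,k-1}\Big).$$
For $G=VB$, $VT$ or $WB$, the map $H_i(G_n;\Z)\to H_i(G_{n+1};\Z)$ is always split injective. It is bijective for $n\ge2i$, and this range is optimal.
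\end{thm}

Section \ref{stable} contains our main result (Theorem \ref{plus}). Below, $T$ runs over the isomorphism classes of finite rooted trees with at least one edge, and $\Th(\Aut T,V_T)$ is the Thom space of the permutation representation on the edges of $T$.

\begin{thm}
There are equivalences of infinite loop spaces
\begin{align*}
BVB_\infty^+&\simeq Q_0S^0\times QS^1\times QS^2\times QS^3\times\cdots,\\
BVT_\infty^+&\simeq Q_0S^0\times Q\RP^\infty,\\
BWB_\infty^+&\simeq Q_0S^0\times Q\Big(\bigvee_T\Th(\Aut T,V_T)\Big).
\end{align*}
\end{thm}

As an application, the two epimorphisms $VT_n\to S_n$ on which \cite{NNS} is based differ stably by the Kahn--Priddy map (Corollary \ref{KP}). We end with a table comparing the three families.

The results on $VB_n$, $VT_n$ and $WB_n$ are unconditional. Theorem \ref{VA} assumes the $K(\pi,1)$ conjecture for an auxiliary Artin group, whose status is recalled in Section \ref{space}.

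\section{Preliminaries}\label{prelim}

The group $VB_n$ is generated by $\sigma_1,\dots,\sigma_{n-1}$, which satisfy the braid relations, and $\rho_1,\dots,\rho_{n-1}$, which satisfy the Coxeter relations of $S_n$. The remaining relations are
$$\rho_i\sigma_j=\sigma_j\rho_i\quad(|i-j|\ge2),\qquad \rho_i\rho_{i+1}\sigma_i=\sigma_{i+1}\rho_i\rho_{i+1}.$$
To obtain $VT_n$, write $s_i$ for $\sigma_i$ and replace the braid relations of length three between these generators by $s_i^2=1$. The group $WB_n$ consists of the automorphisms of the free group $\langle x_1,\dots,x_n\rangle$ that send each $x_i$ to a conjugate of some $x_j$.

Let $G$ stand for one of $VB$, $VT$ and $WB$. Then $G_n=P_n\rtimes S_n$, where the pure subgroup $P_n$ is generated by elements $\lambda_{ij}$ with $i\ne j$, and $S_n$ permutes the indices. In the first two cases $\lambda_{i,i+1}$ is $\sigma_i\rho_i$ or $s_i\rho_i$. In the third, $\lambda_{ij}$ sends $x_i$ to $x_jx_ix_j^{-1}$ and fixes the other generators. With distinct letters denoting distinct indices, the defining relations of $P_n$ are $[\lambda_{ij},\lambda_{kl}]=1$ together with
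\begin{align*}
VB:&\quad \lambda_{ij}\lambda_{ik}\lambda_{jk}=\lambda_{jk}\lambda_{ik}\lambda_{ij}&&\text{\cite{Ba}},\\
VT:&\quad \lambda_{ij}\lambda_{ji}=1&&\text{\cite{NNS0}},\\
WB:&\quad [\lambda_{ij},\lambda_{kj}]=[\lambda_{ij}\lambda_{kj},\lambda_{ik}]=1&&\text{\cite{Mc}}.
\end{align*}
These presentations define a group $P_I$ for any finite set $I$, and block sums $P_I\times P_J\to P_{I\sqcup J}$. The block sums are associative, symmetric and natural for bijections. They make
$$M=\coprod_{n\ge0}BG_n$$
the classifying space of a symmetric monoidal groupoid, and so an $E_\infty$-space. We put $G_\infty=\varinjlim G_n$.

An \emph{edge} on $I$ means an ordered pair of distinct elements for $VB$ and $WB$, and an unordered pair for $VT$. A graph with vertex set $I$ is an \emph{admissible forest} if each of its components is a single vertex or
\begin{itemize}
\item a directed path, for $VB$;
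\item a single edge, for $VT$;
\item a rooted tree with edges directed towards the root, for $WB$.
\end{itemize}
The abelianisation of $P_I$ is $\bigoplus_eL_e$, where $e$ runs over the edges and $L_e\cong\Z$ is generated by the corresponding $\lambda_{ij}$. Let $\omega_e\in H^1(P_I;\Z)$ be the $e$-th coordinate. For an admissible forest $F$, set
$$\omega_F=\prod_{e\in F}\omega_e\qquad\text{and}\qquad V_F=\bigoplus_{e\in F}L_e\otimes\R .$$
The class $\omega_F$ is defined up to sign. The group $\Aut F$ acts on $V_F$ by permutations, which are signed in the case of $VT$.

If a group $H$ acts linearly on a finite-dimensional real vector space $V$, let $S^V$ be the one-point compactification and $\Th(H,V)=EH_+\wedge_HS^V$. The Thom isomorphism gives
\begin{equation}\label{thom}
\widetilde H_i(\Th(H,V);\Z)\cong H_{i-\dim V}(H;\Z^{\det}),
\end{equation}
where $\Z^{\det}$ is the orientation character of $V$.

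We work in the $\infty$-category of spectra \cite{Lu}. The sphere spectrum is $\Sph$, and $\Sym(Y)=\bigvee_k(Y^{\wedge k})_{hS_k}$ is the free $E_\infty$-ring on $Y$. Group actions are understood in the Borel sense. Thus an equivariant map of connective spectra that is bijective on integral homology is an equivalence, and it remains one after taking homotopy orbits.

\section{A classifying space for pure virtual Artin groups}\label{space}

Let $\Gamma$ be a finite Coxeter graph with Coxeter group $W$. Let $\Phi$ be the root system of the canonical representation, normalised so that $\langle\beta,\beta\rangle=2$, and let $r_\beta$ be the reflection in $\beta$. Following Bellingeri, Paris and Thiel \cite{BPT}, define a Coxeter graph $\widehat\Gamma$ with vertex set $\Phi$. A pair of roots has label $m<\infty$ if it is a $W$-translate of a pair of simple roots with label $m$. All other pairs have label $\infty$.

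Let $A$ be the Artin group of $\widehat\Gamma$, with generators $\delta_\beta$. By \cite[Theorem 2.3]{BPT}, the \emph{virtual Artin group} of $\Gamma$ is
$$VA=A\rtimes W,\qquad w\delta_\beta w^{-1}=\delta_{w\beta}.$$
The homomorphism $\pi\colon VA\to W$ is the identity on $W$ and sends $\delta_\beta$ to $r_\beta$. Its kernel is $PVA$. For $\Gamma=A_{n-1}$ we have $VA=VB_n$.

Let $\F$ be the set of subsets of $\Phi$, including the empty set, that are of spherical type in $\widehat\Gamma$. The Gram matrix of $Y\in\F$ is that of a finite Coxeter system. So $Y$ is linearly independent, its span is Euclidean, and $W_Y=\langle r_\beta\mid\beta\in Y\rangle$ is a finite reflection group with simple system $Y$. Write $\Phi_Y=W_YY$, and let $\Phi_Y^+$ consist of the roots of $\Phi_Y$ that are non-negative combinations of $Y$.

Let $o_Y$ be the point in the span of $Y$ with $\langle o_Y,\beta\rangle=-1$ for all $\beta\in Y$. The \emph{Coxeter polytope} $Z_Y$ is the convex hull of $W_Yo_Y$. Its faces are the sets
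\begin{equation}\label{face}
u(Z_{Y'}+c),\qquad c=o_Y-o_{Y'},
\end{equation}
where $Y'\subseteq Y$ and $u\in W_Y$ is shortest in its coset $uW_{Y'}$. Here $c$ is orthogonal to $Y'$, and $uY'\subseteq\Phi_Y^+$. We refer to \cite[Chapter 1]{Hu} for the facts used about finite reflection groups.

The universal cover $\widetilde S$ of the Salvetti complex of $A$ has a cell $\{g\}\times Z_Y$ for each $g\in A$ and $Y\in\F$; see \cite{Pa}. The point $(g,u(x+c))$ on the face \eqref{face} is identified with the point $(g\hat u,x)$ of $\{g\hat u\}\times Z_{Y'}$, where $\hat u\in A$ is the positive lift of $u$. The $K(\pi,1)$ conjecture for $\widehat\Gamma$ is the statement
\begin{equation}\label{K}
\widetilde S\text{ is contractible.}\tag{K}
\end{equation}
It holds when $\Gamma$ is of spherical type \cite[Theorem 6.3]{BPT}; type $A_{n-1}$ goes back to Godelle and Paris \cite{GP}. It also holds in affine type \cite{Ga}. The recent preprint \cite{OA} asserts that the Salvetti complex of every finitely generated Artin group is aspherical. By taking a union over finite subgraphs, this would give \eqref{K} for every $\Gamma$. We do not use that preprint.

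Let $\Omega$ be the complex with one cell $Z_Y$ for each $Y\in\F$, in which the face \eqref{face} is glued to $Z_{uY'}$ by $u(x+c)\mapsto ux$. This gluing map is an orthogonal projection. The group $W$ acts on $\Omega$ through the isometries $w\colon Z_Y\to Z_{wY}$. The complex is due to \cite{BEER} in type $A$ and to Gavazzi \cite{Ga} in general. We reprove the following result of \cite{Ga} because we need to keep track of the action.

\begin{proposition}\label{omega}
The group $VA$ acts on $\widetilde S$, the subgroup $PVA$ acts freely, and $PVA\backslash\widetilde S=\Omega$ as $W$-spaces. The edge $Z_{\{\beta\}}$ represents $\delta_\beta r_\beta\in PVA$. If \eqref{K} holds, then $\Omega\simeq BPVA$ and $\Omega_{hW}\simeq BVA$.
\end{proposition}

\begin{proof}
Let $A$ act by left multiplication. Let $w\in W$ send $(g,x)\in\{g\}\times Z_Y$ to $(wgw^{-1},wx)\in\{wgw^{-1}\}\times Z_{wY}$. Both actions respect the gluing, and they combine to an action of $VA$.

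The element $\pi(g)g^{-1}$ lies in $PVA$ and sends $(g,x)$ to $(1,\pi(g)x)$. An element of $VA$ that takes one cell with first coordinate $1$ to another such cell lies in $W$, and $W\cap PVA=1$. Hence $PVA$ permutes the cells freely, and the cells $\{1\}\times Z_Y$ represent the orbits. In the quotient,
$$(1,u(x+c))=(\hat u,x)=(1,ux),$$
which is the gluing rule of $\Omega$. Finally, $\delta_\beta r_\beta$ carries the vertex $1$ to the vertex $\delta_\beta$, which is the other end of the edge $\{1\}\times Z_{\{\beta\}}$.
\end{proof}

\section{Homology of virtual Artin groups}\label{artin}

Define $\chi\colon\R\to\R/\Z$ by $\chi(t)=(t+1)/2$ for $|t|\le1$ and $\chi(t)=0$ otherwise. For $\beta\in\Phi$ and $x\in Z_Y$, set
$$f_\beta(x)=\begin{cases}\chi(\langle x,\beta\rangle)&\text{if }\beta\in\Phi_Y^+,\\0&\text{otherwise.}\end{cases}$$

\begin{lemma}\label{walls}
These formulas define maps $f_\beta\colon\Omega\to\R/\Z$ with $f_{w\beta}(wx)=f_\beta(x)$. The map $f_\beta$ has degree one on the edge $Z_{\{\beta\}}$ and is constant on every other edge.
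\end{lemma}

\begin{proof}
Only compatibility with the gluing of a face \eqref{face} needs proof. We have $\Phi_{uY'}^+\subseteq\Phi_Y^+$. If $\beta\notin\Phi_Y^+$, both formulas give $0$. If $\beta\in\Phi^+_{uY'}$, they agree because $\langle uc,\beta\rangle=0$.

Suppose that $\beta\in\Phi_Y^+\setminus\Phi^+_{uY'}$. We must show that $|\langle x,\beta\rangle|\ge1$ on the face. Its vertices are the points $uvo_Y$ with $v\in W_{Y'}$, and
$$\langle uvo_Y,\beta\rangle=\langle o_Y,v^{-1}u^{-1}\beta\rangle .$$
The right side is minus the sum of the coefficients of the root $v^{-1}u^{-1}\beta$ in the basis $Y$. These coefficients have a common sign and all roots have the same norm, so the triangle inequality shows that the sum has absolute value at least $1$. Since $u^{-1}\beta\notin\Phi_{Y'}$, the sign of $v^{-1}u^{-1}\beta$ does not depend on $v$. The required inequality follows by convexity.
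\end{proof}

Let $\omega_\beta\in H^1(\Omega;\Z)$ be the class of $f_\beta$. For $X\in\F$, let $N_X\le W$ be the setwise stabiliser of $X$. It acts on $\R^X$ by permutations, with sign character $\sgn_X$.

\begin{theorem}\label{VA}
Assume \eqref{K}. Then the following hold, with $[X]$ running over the $W$-orbits in $\F$.
\begin{enumerate}
\item The group $H_*(PVA;\Z)$ is free abelian. If $W$ is finite, the products $\prod_{\beta\in X}\omega_\beta$ with $X\in\F$ form a basis of $H^*(PVA;\Z)$.
\item $\Sigma^\infty_+BVA\simeq\Sigma^\infty\bigvee_{[X]}\Th(N_X,\R^X)$.
\item For every $W$-module $L$, viewed as a $VA$-module through $\pi$,
$$H_i(VA;L)\cong\bigoplus_{[X]}H_{i-|X|}(N_X;L\otimes\sgn_X).$$
\end{enumerate}
\end{theorem}

\begin{proof}
Put $S^X=\bigwedge_{\beta\in X}\R/\Z$, which is $N_X$-equivariantly the one-point compactification of $\R^X$. Let
$$f_X\colon\Omega_+\to S^X,\qquad f_X(x)=\bigwedge_{\beta\in X}f_\beta(x).$$
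This map sends the cell $Z_Y$ to the base point unless $X\subseteq\Phi_Y^+$. As $X$ is linearly independent, that inclusion forces $|Y|\ge|X|$. Hence $f_X$ is cellular.

Suppose that $X\subseteq\Phi_Y^+$ and $|X|=|Y|$. Then $X$ is a basis of the span of $Y$. The only point of $Z_Y$ over $(\frac12,\dots,\frac12)$ is therefore the interior point $0$, near which $f_X$ is a homeomorphism. So $f_X$ has degree $\pm1$ on this cell. Together, the maps $f_X$ thus induce a chain map
$$\phi\colon C_*(\Omega)\to\bigoplus_{X\in\F}\widetilde C_*(S^X),\qquad
\phi[Z_Y]=\sum_{X\subseteq\Phi_Y^+,\ |X|=|Y|}\pm[S^X].$$

The sum is finite and includes $X=Y$. If $X\subseteq\Phi_Y^+$, then $\Phi_X\subseteq\Phi_Y$ and the cone spanned by $X$ lies in the cone spanned by $Y$. Hence $\Phi_X^+\subseteq\Phi_Y^+$. If equality holds, the two cones have the same extremal rays, and $X=Y$. So $\phi$ is triangular with respect to $|\Phi_Y^+|$, with diagonal entries $\pm1$, and it is therefore bijective. Its target has zero differential, so $C_*(\Omega)$ has zero differential as well. This proves (1), because $f_X$ pulls a generator back to $\pm\prod_{\beta\in X}\omega_\beta$.

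As a $W$-module, $C_d(\Omega)$ is the sum of the modules $\operatorname{Ind}_{N_X}^W\sgn_X$ over the orbits with $|X|=d$. By Proposition \ref{omega}, $H_*(VA;L)$ is the hyperhomology of $W$ with coefficients in $C_*(\Omega)\otimes L$. The differential vanishes, so Shapiro's lemma gives (3).

On each cell only finitely many $f_X$ leave the base point. Hence the $f_X$ define a $W$-equivariant map from $\Omega_+$ to the union $\prod'_XS^X$ of the finite subproducts of $\prod_XS^X$. Finite products and finite wedges of spectra agree, so the projections give a natural map $\Sigma^\infty\prod'_XS^X\to\bigvee_X\Sigma^\infty S^X$. The composite
$$\Sigma^\infty_+\Omega\longrightarrow\bigvee_{X\in\F}\Sigma^\infty S^X$$
is $W$-equivariant and induces $\phi$ on homology. It is therefore an equivalence, and passing to homotopy orbits gives (2).
\end{proof}

\section{Homology of $VB_n$, $VT_n$ and $WB_n$}\label{families}

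We return to the notation of Section \ref{prelim}.

\begin{lemma}\label{basis}
In each of the three families, $H_*(P_I;\Z)$ is finitely generated and free abelian. The classes $\omega_F$, for $F$ an admissible forest on $I$, form a basis of $H^*(P_I;\Z)$.
\end{lemma}

\begin{proof}
Let $I=\{1,\dots,n\}$.

Case $VB$. The roots of $A_{n-1}$ correspond to the ordered pairs $(i,j)$. In $\widehat\Gamma$, two disjoint pairs have label $2$, and the pairs $(i,j)$ and $(j,k)$ with $k\ne i$ have label $3$. All other labels are $\infty$. A set of roots without infinite labels is thus a disjoint union of directed paths and directed cycles. The paths have type $A$ and the cycles have affine type. So $\F$ is the set of admissible forests. By Proposition \ref{omega} and Lemma \ref{walls}, the classes $\omega_\beta$ are the classes $\omega_e$. Now apply Theorem \ref{VA}(1). (This case can also be extracted from \cite{BEER,Le}.)

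Case $VT$. Here $P_I$ is the right-angled Artin group on the $\lambda_{ij}$ with $i<j$, in which two generators commute when their index pairs are disjoint. Its cohomology has one basis monomial for each set of commuting generators, that is, for each admissible forest.

Case $WB$. By \cite{JMM}, the homology and cohomology of $P_I$ in degree $d$ are free abelian of rank $\binom{n-1}{d}n^d$. This is the number of rooted forests on $I$ with $d$ edges. It therefore suffices to find homology classes dual to the $\omega_F$.

Let $v$ be a non-root vertex of $F$. Write $p(v)$ for its parent and $D(v)$ for the set of its descendants, including $v$. Let $\gamma_v=\prod_{i\in D(v)}\lambda_{i,p(v)}$. This automorphism conjugates the $x_i$ with $i\in D(v)$ by $x_{p(v)}$. For distinct $v$ and $v'$, either $D(v)$ and $D(v')$ are disjoint and contain neither parent, or, after exchanging the names if necessary, $D(v')\cup\{p(v')\}\subseteq D(v)$. In both cases $\gamma_v$ and $\gamma_{v'}$ commute. So these elements define a torus class $t_F\in H_d(P_I;\Z)$.

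Let $F'$ be an admissible forest with $d$ edges and parent function $p'$. Up to sign, $\omega_{F'}(t_F)$ is the determinant of the matrix whose $(i,v)$ entry is $1$ if $i\in D(v)$ and $p'(i)=p(v)$, and is $0$ otherwise. A non-zero term of this determinant is given by an injection $v\mapsto i(v)\in D(v)$. By induction from the leaves, $i(v)=v$ for all $v$. Thus $\omega_{F'}(t_F)$ is $\pm1$ for $F'=F$ and is $0$ otherwise.
\end{proof}

Define a pointed space
$$Z=\bigvee_T\Th(\Aut T,V_T),$$
where $T$ runs over the isomorphism classes of connected admissible forests with at least one edge. We give the $T$-th summand \emph{weight} equal to the number of vertices of $T$, and we give $BG_n$ weight $n$.

A directed path has no non-trivial automorphisms. The Thom space of the sign representation of $\Z_2$ is $\RP^\infty$. Hence
\begin{equation}\label{Z}
Z\simeq\bigvee_{k\ge1}S^k\ \text{ for }VB,\qquad Z\simeq\RP^\infty\ \text{ for }VT.
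\end{equation}

\begin{theorem}\label{free}
In each of the three families there is a weight-preserving equivalence of $E_\infty$-rings
$$\Sym(\Sph\vee\Sigma^\infty Z)\xrightarrow{\ \simeq\ }\Sigma^\infty_+M,$$
where $\Sph$ has weight one and maps identically to $\Sigma^\infty_+BG_1$. In weight $n$ it gives
$$\Sigma^\infty_+BG_n\simeq\Sigma^\infty\bigvee_{[F]}\Th(\Aut F,V_F),$$
with one summand for each isomorphism class of admissible forests on $n$ vertices.
\end{theorem}

\begin{proof}
Consider functors from the groupoid of finite sets to spectra, with the Day convolution product
$$(X\otimes X')(I)=\bigvee_{I=J\sqcup J'}X(J)\wedge X'(J').$$
Commutative algebras for this product are lax symmetric monoidal functors \cite[\S2.2.6]{Lu}. So the block sums make $R(I)=\Sigma^\infty_+BP_I$ a commutative algebra. The colimit functor $X\mapsto\bigvee_nX(\{1,\dots,n\})_{hS_n}$ is symmetric monoidal and preserves colimits. It therefore takes free commutative algebras to free $E_\infty$-rings, and it takes $R$ to $\Sigma^\infty_+M$. It suffices to show that $R$ is free on suitable generators.
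\medskip

Step (1): \emph{An additive splitting.} For an admissible forest $F$ on $I$, abelianisation and collapse give a map
$$BP_I\longrightarrow\prod_{e\in F}L_e\otimes\R/\Z\longrightarrow\bigwedge_{e\in F}L_e\otimes\R/\Z=S^{V_F}.$$
It pulls a generator back to $\pm\omega_F$. There are finitely many $F$, so these maps assemble into a map
$$\Theta_I\colon R(I)\longrightarrow\bigvee_F\Sigma^\infty S^{V_F}$$
which is natural for bijections of $I$. By Lemma \ref{basis} it is an equivalence. Taking homotopy orbits gives the second assertion of the theorem.
\medskip

Step (2): \emph{The generators.} Put $Y(\emptyset)=0$. For non-empty $I$, let $Y(I)=\bigvee_T\Sigma^\infty S^{V_T}$, where $T$ runs over the connected admissible forests on $I$. Restricting $\Theta^{-1}$ gives a map $Y\to R$. On homology, it sends a generator of the $T$-th summand to the element $[T]$ of the basis dual to the $\omega_F$. Extend it to an algebra map
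$$\mu\colon\Sym(Y)\to R .$$
The colimit of $Y$ is $\Sph\vee\Sigma^\infty Z$, so it remains to prove that $\mu$ is an equivalence.
\medskip

Step (3): \emph{Products of generators.} The group $S_k$ acts freely on the ordered partitions of $I$ into $k$ non-empty blocks. Hence
$$\Sym(Y)(I)=\bigvee_{\{I_1,\dots,I_k\}}Y(I_1)\wedge\dots\wedge Y(I_k),$$
the wedge being over unordered partitions. Its homology has one basis element for each admissible forest $T_1\sqcup\dots\sqcup T_k$ on $I$, and $\mu$ sends this element to the block sum $[T_1]\cdots[T_k]$.

Restrict a class $\omega_F$ to $P_{I_1}\times\dots\times P_{I_k}$. The result is zero if some edge of $F$ joins two blocks. Otherwise it is $\pm\omega_{F|I_1}\times\dots\times\omega_{F|I_k}$. Consequently $\omega_F([T_1]\cdots[T_k])$ is $\pm1$ if $F=T_1\sqcup\dots\sqcup T_k$, and is $0$ otherwise. By Lemma \ref{basis}, $\mu$ is bijective on homology, and so it is an equivalence.
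\end{proof}

\begin{corollary}\label{homology}
For all $n$ and $i$,
$$H_i(G_n;\Z)\cong\bigoplus_{[F]}H_{i-\dim V_F}(\Aut F;\Z^{\det}).$$
In particular,
\begin{align*}
H_i(VB_n;\Z)&\cong\bigoplus_{m_1+2m_2+\cdots=n}H_{i-n+\sum m_k}\Big(\prod_kS_{m_k};\ \bigotimes_k\sgn^{\,k-1}\Big),\\
H_i(VT_n;\Z)&\cong\bigoplus_{0\le2b\le n}H_{i-b}\big(S_{n-2b}\times(\Z_2\wr S_b);\ \Z^{\det}\big).
\end{align*}
In the last line, $\det$ is the determinant character of the group $\Z_2\wr S_b$ of signed permutation matrices.
\end{corollary}

\begin{proof}
Combine Theorem \ref{free} with \eqref{thom}. For $VB$, let $F$ have $m_k$ paths on $k$ vertices for each $k$. Then $F$ has $n-\sum m_k$ edges, and exchanging two paths on $k$ vertices has determinant $(-1)^{k-1}$. For $VT$, let $b$ be the number of edges of $F$.
\end{proof}

The mod $p$ homology of a free $E_\infty$-algebra, with its products and Dyer--Lashof operations, is described in \cite[Chapter I]{CLM}. Theorem \ref{free} therefore also determines this structure for the three families. For example,
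$$\sum_{n,i}\dim H_i(VB_n;\mathbb F_2)\,u^nt^i=\prod\Big(1-u^{2^rk}\,t^{2^r(k-1)+i_1+2i_2+\dots+2^{r-1}i_r}\Big)^{-1},$$
where the product is over $k\ge1$, $r\ge0$ and $1\le i_1\le\dots\le i_r$.

\begin{corollary}\label{stability}
The map $H_i(G_n;\Z)\to H_i(G_{n+1};\Z)$ is split injective. It is bijective if $n\ge2i$, and it is not surjective if $n=2i-1$.
\end{corollary}

\begin{proof}
Let $U_w$ be the weight $w$ part of $\Sym(\Sigma^\infty Z)$. Its summands correspond to the forests on $w$ vertices that have no isolated vertex. Such a forest has at least $w/2$ edges, so $U_w$ has no homology in degrees below $w/2$. By Theorem \ref{free},
$$\Sigma^\infty_+BG_n\simeq\bigvee_{a+w=n}\Sigma^\infty_+BS_a\wedge U_w .$$
Stabilisation is multiplication by the generator of weight one. It is therefore given by the inclusions $S_a\to S_{a+1}$, and it misses the summand $U_{n+1}$ of the target.

Nakaoka \cite{Na} proved that $H_j(S_a;\Z)\to H_j(S_{a+1};\Z)$ is split injective, and is bijective for $a\ge2j$. The map of integral chain complexes thus has a left inverse up to homotopy, and its cone has no homology in degrees below $(a+1)/2$. It follows that stabilisation for $G_n$ is split injective on homology, and that its cone has no homology in degrees below $(n+1)/2$.

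If $n+1=2i$, then $U_{n+1}$ has a summand for the forest $F$ made of $i$ disjoint edges. In degree $i$ this contributes $H_0(\Aut F;\Z^{\det})\ne0$ to the cokernel.
\end{proof}

The welded relations imply the virtual ones. So $\lambda_{ij}\mapsto\lambda_{ij}$ defines the usual epimorphism $VB_n\to WB_n$. Although it adds relations, it loses no homology.

\begin{corollary}\label{retract}
The map $\Sigma^\infty_+BVB_n\to\Sigma^\infty_+BWB_n$ has a left inverse.
\end{corollary}

\begin{proof}
A disjoint union of directed paths is a rooted forest. Hence the equivalence $\Theta_I$ for $VB$ factors equivariantly as the map between the pure groups, followed by $\Theta_I$ for $WB$, followed by a projection onto wedge summands. Now take homotopy orbits.
\end{proof}

\section{The groups on infinitely many strands}\label{stable}

Let $E$ be the connective spectrum associated with the $E_\infty$-space $M$. It is characterised by
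$$\Map(E,N)\simeq\Map_{E_\infty}(M,\Omega^\infty N)$$
for all spectra $N$. Let $\kappa\colon\Sigma^\infty_+M\to E$ be adjoint to the canonical map $M\to\Omega^\infty E$. By the group completion theorem \cite{MS,RW}, the commutator subgroup of $G_\infty$ is perfect, and the plus construction with respect to it satisfies
\begin{equation}\label{gc}
BG_\infty^+\simeq\Omega^\infty_0E .
\end{equation}

The next lemma is a form of Basterra and Mandell's computation of the cotangent complex of $\Sigma^\infty_+M$ \cite{BM}. We include the short proof.

\begin{lemma}\label{taq}
If a map of spectra $s\colon Y\to\Sigma^\infty_+M$ extends to an equivalence $\Sym(Y)\to\Sigma^\infty_+M$, then $\kappa s\colon Y\to E$ is an equivalence.
\end{lemma}

\begin{proof}
Let $\varepsilon\colon\Sigma^\infty_+M\to\Sph$ be induced by the map from $M$ to a point. For a spectrum $N$, let $\Sph\oplus N$ be the trivial square-zero extension \cite[\S7.3.4]{Lu}. We compute in two ways the space $D(N)$ of $E_\infty$-ring maps $\Sigma^\infty_+M\to\Sph\oplus N$ over $\Sph$.

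By freeness, $D(N)$ is the space of lifts of $\varepsilon s\colon Y\to\Sph$ to $\Sph\oplus N$. This space is $\Map(Y,N)$.

By adjunction, $D(N)=\Map_{E_\infty}(M,U(N))$, where $U(N)$ is the fibre over the unit of the map of multiplicative $E_\infty$-spaces $\Omega^\infty(\Sph\oplus N)\to\Omega^\infty\Sph$. The functor $U$ preserves finite products, and its underlying functor to spaces is $\Omega^\infty$. A product-preserving functor from an additive $\infty$-category to spaces lifts uniquely to $E_\infty$-spaces \cite[\S2]{GGN}. So $U(N)\simeq\Omega^\infty N$ as $E_\infty$-spaces, and $D(N)\simeq\Map(E,N)$.

Under the second identification, a map $g\colon E\to N$ corresponds to the ring map with components $(\varepsilon,g\kappa)$. Under the first, this ring map corresponds to $g\kappa s$. Thus composition with $\kappa s$ is an equivalence $\Map(E,N)\to\Map(Y,N)$ for every $N$, and the Yoneda lemma completes the proof.
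\end{proof}

\begin{theorem}\label{plus}
In each of the three families $E\simeq\Sph\vee\Sigma^\infty Z$. Hence $BG_\infty^+\simeq Q_0S^0\times QZ$ as infinite loop spaces. In particular,
$$BVB_\infty^+\simeq Q_0S^0\times\prod_{k\ge1}QS^k\qquad\text{and}\qquad BVT_\infty^+\simeq Q_0S^0\times Q\RP^\infty .$$
\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{free} and Lemma \ref{taq}. The second follows from \eqref{gc}, since $Z$ is connected. For the last one use \eqref{Z}, noting that the wedge of the spectra $\Sigma^\infty S^k$ is also their product because their connectivities tend to infinity.
\end{proof}

Thus, for $i\ge1$, the group $\pi_i(BVB_\infty^+)$ is the direct sum $\pi_0^s\oplus\pi_1^s\oplus\dots\oplus\pi_i^s$ of stable homotopy groups of spheres.

The analysis of $VT_n$ in \cite{NNS} rests on two epimorphisms $\pi,\theta\colon VT_n\to S_n$. Both send $\rho_i$ to the transposition $(i,i+1)$, while $\pi(s_i)=(i,i+1)$ and $\theta(s_i)=1$. They respect block sums and symmetries. By the Barratt--Priddy--Quillen theorem they therefore induce maps of spectra $\pi,\theta\colon E\to\Sph$.

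\begin{corollary}\label{KP}
For $VT$ there is an equivalence $E\simeq\Sph\vee\Sigma^\infty\RP^\infty$ under which $\theta=(\mathrm{id},0)$ and $\pi=(\mathrm{id},\tau)$, where $\tau$ is the Kahn--Priddy map. Consequently, for $i\ge1$, the image of
$$\pi_*-\theta_*\colon\pi_i(BVT_\infty^+)\to\pi_i^s$$
is the $2$-primary part of $\pi_i^s$.
\end{corollary}

\begin{proof}
The inclusions $S_n\le VT_n$ induce a map $\Sph\to E$. This is the first summand in Theorem \ref{plus}, and both $\pi$ and $\theta$ are left inverse to it. In weight two, Theorem \ref{free} reads
$$\Sigma^\infty_+BVT_2\simeq\Sigma^\infty_+B\langle\rho_1\rangle\vee\Sigma^\infty Z .$$
On the first summand, $\kappa$ factors through $\Sph\to E$. By Lemma \ref{taq}, $\kappa$ therefore induces an equivalence from $\Sigma^\infty(BVT_2/B\langle\rho_1\rangle)$ to the cofibre of $\Sph\to E$.

Now $VT_2=\langle s_1\rangle*\langle\rho_1\rangle$. It follows that $\Sph\vee\Sigma^\infty B\langle s_1\rangle\to E$ is an equivalence. The homomorphism $\theta$ is trivial on $\langle s_1\rangle$, so it vanishes on the second summand. The homomorphism $\pi$ maps $\langle s_1\rangle$ isomorphically onto $S_2$. On the second summand it is thus the reduced transfer $\tau\colon\Sigma^\infty BS_2\to\Sph$. The stable homotopy groups of $\RP^\infty$ are finite $2$-groups. By the Kahn--Priddy theorem \cite{KP}, $\tau$ maps them onto the $2$-primary part of $\pi_i^s$ for $i\ge1$.
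\end{proof}

We close with a comparison of the three families. The homology groups are read off from Corollary \ref{homology}.

\begin{center}
\begin{small}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c||c|c|c|}
\hline
$G_n$ & $VT_n$ & $VB_n$ & $WB_n$\\
\hline\hline
Connected admissible forests & vertex, edge & directed paths & rooted trees\\
\hline
$H_1(G_n;\Z)$ for $n\ge2$ & $\Z_2^2$ & $\Z\oplus\Z_2$ & $\Z\oplus\Z_2$\\
\hline
$H_2(G_n;\Z)$ for $n\ge4$ & $\Z_2^3$ & $\Z\oplus\Z_2^3$ & $\Z\oplus\Z_2^4$\\
\hline
Stable range for $H_i$ & $n\ge2i$ & $n\ge2i$ & $n\ge2i$\\
\hline
$Z$, where $BG_\infty^+\simeq Q_0S^0\times QZ$ & $\RP^\infty$ & $\bigvee_{k\ge1}S^k$ & $\bigvee_T\Th(\Aut T,V_T)$\\
\hline
\end{tabular}

\medskip
Table 1
\end{small}
\end{center}

\end{document}
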